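\documentclass[leqno,11pt]{amsart}
\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ric}{\overline{\mathrm{Ric}}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\cE}{\mathcal{E}}

\title[Mean curvature flow and cosmic hair]{Mean curvature flow, cosmic hair and the onset of inflation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study immortal mean convex mean curvature flows of closed spacelike hypersurfaces in spacetimes with a positive cosmological constant, under the dominant and strong energy conditions. We show that the uniform convergence to de Sitter space sought in the mean curvature flow approach to the cosmic no hair conjecture can fail \textit{everywhere}: there is a toroidal universe in which no Hubble ball of any late slice is close to Euclidean. We then determine what holds instead, with no symmetry and, in $3+1$ dimensions, for every orientable topology. The universe inflates if and only if one slice, whose expansion does not much exceed the de Sitter rate, has a small Dirac eigenvalue. A single large patch in such a slice suffices. In that case the geodesic flow converges in Liouville measure to that of de Sitter space, and asymptotically all light rays are future complete.
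\end{abstract}

\maketitle

\section{introduction}

Wald \cite{Wald} proved that an expanding homogeneous universe with a positive cosmological constant, not of Bianchi type IX, approaches de Sitter space. His argument uses no equation for the matter, only energy conditions. Kleban and Senatore \cite{KS} proposed to study inhomogeneous universes in the same spirit, slicing them by the spacelike mean curvature flow (MCF) of Ecker and Huisken \cite{EH}. This led to no hair theorems in $2+1$ dimensions \cite{CSV}, and in $3+1$ dimensions under a symmetry with two dimensional orbits \cite{CHSV}.

\bigskip

Hershkovits and Senatore \cite{HS} showed that inside a large piece of exact de Sitter space the flow converges smoothly to the flat slicing. They raised the problem of proving convergence to de Sitter space \textit{somewhere} along the flow of a general $3+1$ dimensional cosmology. That problem is the subject of this paper.

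Let $(\mathcal N,\bar g)$ be a time oriented Lorentzian manifold of dimension $n+1\geq 3$, such that
\begin{equation}\label{einstein}
T:=\Ric-\tfrac12\bar R\,\bar g+\tfrac{n(n-1)}{2}\,\bar g
\end{equation}
satisfies the dominant and the strong energy conditions. Let $M^n$ be a closed connected spin manifold; for $n\leq 3$ this just means that $M$ is orientable. A \textit{cosmological flow} is a smooth family of spacelike immersions $F:M\times[0,\infty)\to\mathcal N$, with future unit normal $\nu$, such that
\begin{equation}\label{flow}
\p_tF=\tfrac1n H\nu,\qquad H>0 .
\end{equation}
The factor $1/n$ makes $t$ the usual time in the flat slicing of de Sitter space, $g_{dS}=-dt^2+e^{2t}|dy|^2$. We write $M_t=(M,g_t)$ for the slices and $A$ for their second fundamental form.

\begin{remark}\label{exist}
Assumptions (A), (B) and (C) of \cite{HS} ask for the energy conditions, a mean convex compact initial Cauchy surface, and a time function with bounded Lorentzian gradient outside a region shielded by a barrier. They imply that the MCF exists for all time and stays mean convex \cite{EH,CSV}. Black holes are allowed.
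\end{remark}

Our first result is that convergence in a uniform sense may take place nowhere.

\begin{theorem}[Persistent hair]\label{hair}
There exist $\eta>0$ and a smooth spacetime on $\mathbb T^3\times(0,\infty)$ which satisfies (A), (B) and (C) and is a flat dust Friedmann universe near $M_0$, with the following properties. The cosmological flow from $M_0$ foliates the future of $M_0$, and for all large $t$, every ball $\mathcal B\subset M_t$ of radius one satisfies:
\begin{enumerate}[(i)]
\item there are no coordinates on $\mathcal B$ with $(1+\eta)^{-1}\delta_{ij}\leq (g_t)_{ij}\leq(1+\eta)\delta_{ij}$;
\item $\inf_{\mathcal B}H\leq 3-\eta$;
\item $\sup_{\mathcal B}\bar R\to\infty$ as $t\to\infty$, uniformly in $\mathcal B$.
\end{enumerate}
\end{theorem}

A general theorem must therefore tolerate small exceptional sets inside every Hubble volume. Call $x\in M$ \textit{asymptotically de Sitter} if the flow line $F(x,\cdot)$ has infinite length, $e^{-2t}g_t(x)$ converges to an inner product, and the following holds. In coordinates centered at $x$ in which this inner product is Euclidean, the maps
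\begin{equation}\label{blowup}
F^\lambda(y,t):=F(e^{-\lambda}y,\lambda+t)
\end{equation}
satisfy $(F^\lambda)^*\bar g\to g_{dS}$ and $(F^\lambda)^*T\to0$ as $\lambda\to\infty$, in measure on compact subsets of $\mathbb R^n\times\mathbb R$, and the volume forms converge in $L^1_{\mathrm{loc}}$. We will see that the limit
\[
V_\infty:=\lim_{t\to\infty}e^{-nt}\Vol(M_t)
\]
always exists. We say that the flow \textit{inflates} if $V_\infty>0$. On $S^3$ some flows inflate and others do not. It turns out that inflation is detected by a single slice.

\begin{theorem}[Onset of inflation]\label{onset}
There exists $\delta=\delta(n)>0$ such that, for every cosmological flow, the following are equivalent.
\begin{enumerate}[(a)]
\item Some slice has $H\leq n+\delta$ and a Dirac eigenvalue in $[-\delta,\delta]$.
\item The flow inflates.
\item The asymptotically de Sitter points have positive measure in $M$.
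\end{enumerate}
In this case, the proportion of $\Vol(M_t)$ occupied by asymptotically de Sitter points tends to one. Moreover, for every $\eps>0$, the mean of $T(\nu,\nu)+|A-g_t|^2+|R_{g_t}|$ over a suitable open set of volume at least $(1-\eps)\Vol(M_t)$ is $O(e^{-2t})$.
\end{theorem}

The bound on $H$ in (a) holds automatically after a time depending only on $n$ and $\max_{M_0}H$. The spectral condition says that space is large in Hubble units somewhere.

\begin{corollary}[One patch suffices]\label{patch}
There exists $\ell=\ell(n)<\infty$ such that a cosmological flow inflates whenever some slice has $H\leq n+\delta$ and contains an embedded cube whose opposite faces are at distance at least $\ell$. If $n=3$ and $M$ has no metric of positive scalar curvature, then every cosmological flow of $M$ inflates.
\end{corollary}

No homogeneity or curvature bound is required of the cube, and the topology around it is arbitrary.

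Convergence of the metric in measure does not by itself control a single geodesic, since every geodesic might be scattered or trapped by the exceptional sets. Our last theorem rules this out. Fix a mass $m\geq0$. A future directed geodesic, whose velocity has squared norm $-m^2$, can be written as $t\mapsto F(c(t),t)$. Let $p(t)\in TM$ be the tangential part of its velocity. Let $\mathbb P_\lambda$ be the normalized Liouville measure under which $c(\lambda)$ is uniformly distributed in $M_\lambda$, and $p(\lambda)$ is uniformly distributed in the $g_\lambda$-unit ball.

\begin{theorem}[Convergence of the geodesic flow]\label{geod}
Suppose that the flow inflates. Let $0<L<\infty$ and $f\in C^\infty(M)$, and set
\[
I:=\int_0^L e^{-2s}\big(m^2+e^{-2s}|p(\lambda)|_g^2\big)^{-1/2}ds .
\]
As $\lambda\to\infty$, each of the following tends to zero in $\mathbb P_\lambda$-probability:
\begin{gather}
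\sup_{0\leq s< L}\Big|e^s|p(\lambda+s)|_g-|p(\lambda)|_g\Big|+\int_\lambda^{\lambda+L}|H(c(t),t)-n|\,dt,\label{redshift}\\
e^\lambda\big[e^{2L}df(p(\lambda+L))-df(p(\lambda))\big],\label{direction}\\
e^\lambda\big[f(c(\lambda+L))-f(c(\lambda))-I\,df(p(\lambda))\big].\label{position}
\end{gather}
If $m=0$, one may take $L=\infty$ in \eqref{redshift}, and the probability that the light ray is future complete tends to one.
\end{theorem}

In de Sitter space these three quantities vanish when $f$ is linear, and $e^{-\lambda}$ is the coordinate size of a Hubble length. Thus the redshift, clock, direction and position of a typical particle or photon are asymptotically those of de Sitter space.

\bigskip

The positive results rest on one observation. By the Hamiltonian constraint, the scalar curvature of $e^{-2t}g_t$ bounds the square of the speed of this family of metrics, with a gain of $e^{-2t}$. By the Lichnerowicz formula, the Dirac energy of a spinor therefore controls the variation of the Dirac operator where that spinor lives. We exploit this through (I) a heat flow of spinors in conformal time (Proposition \ref{linear}), (II) an interpolation inequality which lets this flow start at arbitrarily small scales (Lemma \ref{interp} and Proposition \ref{unit}), and (III) a resolvent estimate which transports oscillating functions, uniformly in their frequency (Proposition \ref{transport}).

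Spinors were used as weights in curvature estimates by Bray and Finster \cite{BF}, and the variation of the Dirac operator is due to Bourguignon and Gauduchon \cite{BG}. Step (III) plays the role that the estimates of \cite{CDL} play for flows of rough vector fields. Theorem \ref{hair} builds on the familiar fact that a small Newtonian potential allows a large density contrast (see \cite{IW}). Its proof uses a gradient estimate in the manner of \cite{Bartnik,EH,HS}, and the theorem of Gromov \cite{Gromov} and Bamler \cite{Bamler} on uniform limits of metrics.

\subsection*{Relation to the cosmic no hair conjecture}
The main theorem of \cite{CHSV} gives, under symmetry, uniform flatness of large balls in the slices, geodesic completeness, convergence of the lengths of causal curves, and dilution of matter in the mean. Theorem \ref{hair} shows that without symmetry the first of these can fail at every point, as can the convergence of $H$ obtained in \cite{HS}. Theorems \ref{onset} and \ref{geod} recover the other three in an almost everywhere form, and characterize the universes to which they apply. Corollary \ref{patch} bears on the initial patch problem of inflation, which has mostly been studied numerically \cite{GP,EKLS}. For specific matter models, smooth convergence is known near homogeneous solutions \cite{Friedrich,Ringstrom} and under symmetry \cite{AR}.

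Three limitations should be kept in mind. The matter in Theorem \ref{hair} obeys the energy conditions but no prescribed field equation, so the example says nothing about vacuum. We do not prove convergence of the Lorentzian distance. Finally, we do not know whether a large enough cube in $M_0$ forces inflation when $\max_{M_0}H$ is large; our criterion must then be tested on a later slice.

\section{Preliminaries and notation}

Set $N=H/n$, so that $F^*\bar g=-N^2dt^2+g_t$ and $\p_tg=2NA$. From now on we regard $A$ as an endomorphism, and write
\[
\sigma=A-N\Id,\qquad \rho=T(\nu,\nu),\qquad S=\Ric(\nu,\nu)+n .
\]
By the energy conditions, the components of $T$ in an orthonormal frame containing $\nu$ are bounded by $\rho$, and $0\leq S\leq C\rho$. The Gauss equation reads
\begin{equation}\label{gauss}
R_{g}=2\rho+|\sigma|^2+n(n-1)(1-N^2).
\end{equation}
Let $\gamma_t=e^{-2t}g_t$, with volume measure $\mu_t$ and scalar curvature $R=e^{2t}R_g$. Then $\p_t\gamma=2\gamma(B\,\cdot,\cdot)$ and $\p_t\mu=b\mu$, where
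\begin{equation}\label{Bdef}
B=(N^2-1)\Id+N\sigma,\qquad b=\tr B=n(N^2-1).
\end{equation}
Unless marked with a $g$, norms and derivatives refer to $\gamma_t$. Integrals over $M$, and the $L^2$ norm $\|\cdot\|$, refer to $\mu_t$. Constants $C,c>0$ depend only on $n$ unless we say otherwise.

\subsection*{Spinors}
Let $D$ be the Dirac operator of $\gamma_t$ on complex spinors. The Lichnerowicz formula $D^2=\nabla^*\nabla+R/4$ gives
\begin{equation}\label{bochner}
\tfrac12\Delta|\psi|^2=|\nabla\psi|^2+\tfrac R4|\psi|^2-\re\langle D^2\psi,\psi\rangle .
\end{equation}
We identify vectors, covectors and spinors at different times by parallel transport along the $t$-lines of the metric $dt^2+\gamma_t$, and use this identification to define $\p_t$ on them. It preserves inner products and Clifford multiplication. The Codazzi equation of this cylinder gives
\begin{equation}\label{commute}
\p_t(\nabla\psi)=\nabla\p_t\psi+B*\nabla\psi+\nabla B*\psi,
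\end{equation}
where each $*$ is a universal parallel contraction; see \cite{BG} and \cite[Sections 3--5]{BGM}. Integrating the last term by parts, we find that $\dot D=[\p_t,D]$ satisfies
\begin{equation}\label{Ddot}
\Big|\int\langle\dot D\psi,\varphi\rangle\Big|\leq C\int|B|\big(|\nabla\psi||\varphi|+|\psi||\nabla\varphi|\big).
\end{equation}

\section{evolution equations}

\subsection*{Lapse evolution}
The evolution equation of the mean curvature \cite{EH} becomes
\begin{equation}\label{Neq}
n\,\p_tN=\Delta_gN-N\big(b+|\sigma|^2+S\big).
\end{equation}
At a spatial maximum, $\p_tN^2\leq-2N^2(N^2-1)$. As in \cite{CSV}, it follows that
\begin{equation}\label{Nbound}
N^2\leq1+\kappa e^{-2t},\qquad \kappa:=\max\big\{\textstyle\max_{M_0}N^2-1,\,0\big\}.
\end{equation}
Restarting the flow at a later time, we assume from now on that $\kappa\leq1$. Set
\[
K=2n(n-1)\kappa,\qquad P=\rho+|\sigma|^2+|1-N^2|,\qquad Z(\psi)=\|D\psi\|^2+K\|\psi\|^2 .
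\]

\begin{lemma}[Curvature bounds speed]
We have
\begin{equation}\label{speed}
|B|^2+|b|\leq CP,\qquad 0\leq P\leq e^{-2t}(R+K),\qquad b\leq ne^{-2t}.
\end{equation}
Consequently, every spinor satisfies
\begin{equation}\label{lich}
\int\Big(|\nabla\psi|^2+\tfrac{R+K}{4}|\psi|^2\Big)\leq Z(\psi),\qquad \int P|\psi|^2\leq4e^{-2t}Z(\psi).
\end{equation}
\end{lemma}
\begin{proof}
The first and last bounds in \eqref{speed} follow from \eqref{Bdef} and \eqref{Nbound}. For the middle one, insert $1-N^2\geq|1-N^2|-2\kappa e^{-2t}$ into \eqref{gauss}. Integrating \eqref{bochner} then gives \eqref{lich}.
\end{proof}

The density of $\mu_t$ with respect to $\mu_0$ is $\exp\int_0^tb$. By \eqref{speed} it is uniformly bounded and converges pointwise. This defines a measure $\mu_\infty\leq C\mu_t$, of total mass $V_\infty$. By dominated convergence,
\begin{equation}\label{dct}
\int G_t\,d\mu_t\to\int G_\infty\,d\mu_\infty
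\end{equation}
whenever the functions $G_t$ are uniformly bounded and converge $\mu_\infty$-a.e.\ to $G_\infty$.

\begin{lemma}[Finite action]\label{action}
$\int_0^\infty\int(|b|+|B|^2)\,d\mu_t\,dt<\infty$.
\end{lemma}
\begin{proof}
We have $\frac d{dt}\mu_t(M)=\int b$, and the positive part of $b$ is integrable in spacetime. Hence so is $|b|$. By \eqref{Neq},
\[
\frac d{dt}\int N^2\leq-\frac2n\int N^2|\sigma|^2+C\int|b|,
\]
so $N^2|\sigma|^2$ is integrable too. Finally, $|B|^2\leq|b|+N^2|\sigma|^2$.
\end{proof}

\subsection*{Spinor evolution}
Given $t_1\geq0$, $\alpha_1>0$ and a smooth spinor at time $t_1$, we solve the linear parabolic equation
\begin{equation}\label{heat}
\p_t\psi=-\alpha D^2\psi,\qquad \alpha(t)=\alpha_1e^{-(t-t_1)},\qquad t\geq t_1 .
\end{equation}

\begin{lemma}
Write $\varphi=D\psi$, $Z=Z(\psi)$ and $W=Z(\varphi)$. Then
\begin{equation}\label{maxp}
\sup|\psi|^2\leq e^{K\alpha_1/2}\sup|\psi(t_1)|^2
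\end{equation}
and
\begin{equation}\label{Zev}
Z'\leq-2\alpha W+ne^{-2t}Z+C\int|B|\big(|\nabla\psi||\varphi|+|\psi||\nabla\varphi|\big).
\end{equation}
\end{lemma}
\begin{proof}
By \eqref{bochner}, $\p_t|\psi|^2\leq\alpha(\Delta+K/2)|\psi|^2$, which gives \eqref{maxp}. Next,
\[
Z'=-2\alpha W+2\re\int\langle\dot D\psi,\varphi\rangle+\int b\big(|\varphi|^2+K|\psi|^2\big),
\]
and we apply \eqref{Ddot} and \eqref{speed}.
\end{proof}

\section{Energy estimates}

Call a smooth spinor field on some $M\times[t_1,\infty)$ \textit{admissible} if
\[
\sup|\psi|+\sup_tZ(\psi)+\int_{t_1}^\infty\|\p_t\psi\|\,dt<\infty .
\]
Admissible vector fields $X$ are defined in the same way, with $\|\nabla X\|$ in place of $Z(\psi)$. Since $\mu_\infty\leq C\mu_t$, an admissible field converges $\mu_\infty$-a.e., and its limit satisfies
\begin{equation}\label{limit}
\|\psi_\infty-\psi(t)\|_{L^2(\mu_\infty)}\leq C\int_t^\infty\|\p_t\psi\| .
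\end{equation}

We estimate the last term of \eqref{Zev} in two ways. The first is effective at scales larger than the Hubble length.

\begin{proposition}[Large scale estimate]\label{linear}
Every solution of \eqref{heat} is admissible. If $\alpha_1=e^{-t_1}$, then
\begin{equation}\label{linest}
\sup_tZ\leq CZ(t_1),\qquad\int_{t_1}^\infty\|\p_t\psi\|\,dt\leq Ce^{-t_1/2}Z(t_1)^{1/2}.
\end{equation}
\end{proposition}
\begin{proof}
Apply \eqref{speed} and \eqref{lich} to both $\psi$ and $\varphi$. The last term of \eqref{Zev} is then at most $Ce^{-t}\sqrt{ZW}$, so
\[
Z'+\alpha W\leq Ce^{-2t}(1+\alpha^{-1})Z .
\]
By Gronwall's inequality, $\sup Z$ and $\int\alpha W\,dt$ are at most $\exp\big(C+Ce^{-2t_1}/\alpha_1\big)Z(t_1)$. Moreover $\int\|\p_t\psi\|\,dt\leq(\alpha_1\int\alpha W\,dt)^{1/2}$, and $\psi$ is bounded by \eqref{maxp}.
\end{proof}

The second uses a pointwise bound on $\psi$, and works at every scale.

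\begin{lemma}[Interpolation]\label{interp}
Let $k\geq0$, and let $w$ be a positive $C^2$ function with $\Delta w\leq(\frac{R+K}4+k^2)w$. Suppose $|\psi|\leq w$, and set $\varphi=D\psi$ and $\mathcal W=Z(\varphi)+k^2\|\varphi\|^2$. Then
\begin{equation}\label{interpeq}
\int|B|\big(|\nabla\psi||\varphi|+|\psi||\nabla\varphi|\big)\leq C\|wB\|\,\mathcal W^{1/2}.
\end{equation}
\end{lemma}
\begin{proof}
As $\|\nabla\varphi\|^2\leq\mathcal W$, it suffices to show that $J:=\int|\nabla\psi|^2|\varphi|^2w^{-2}\leq C\mathcal W$. Multiply
\[
\Delta\log w+|\nabla\log w|^2\leq\tfrac{R+K}4+k^2
\]
by $|\varphi|^2$ and integrate. By \eqref{lich}, the integral $J_0=\int|\varphi|^2|\nabla\log w|^2$ satisfies $J_0\leq\mathcal W+2\sqrt{J_0\mathcal W}$, so $J_0\leq C\mathcal W$. Now multiply \eqref{bochner} by $|\varphi|^2w^{-2}$ and integrate. Using $R\geq-K$ and $|\psi|\leq w$,
\[
J\leq2\int\frac{|\nabla\psi||\varphi|}{w}\big(|\nabla\varphi|+|\varphi||\nabla\log w|\big)+\frac K4\|\varphi\|^2+\int|D\varphi|\frac{|\varphi|^2}{w}.
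\]
Since $|\varphi|\leq\sqrt n|\nabla\psi|$, this gives $J\leq C\sqrt{J\mathcal W}+\mathcal W$.
\end{proof}

\begin{proposition}[Almost unit spinors]\label{unit}
For every $\eps>0$ there is an admissible spinor with $|\psi|\leq2$ and $\int\big||\psi_\infty|^2-1\big|\,d\mu_\infty\leq\eps$.
\end{proposition}
\begin{proof}
Let $\eps<1$. By Lemma \ref{action}, choose $t_1$ with $ne^{-2t_1}\leq\frac12$ and $\int_{t_1}^\infty\int(|b|+|B|^2)\leq\eps$. Take a smooth spinor at time $t_1$ with $|\psi|\leq1$ and $\int(1-|\psi|^2)\leq\eps$, for instance one supported in finitely many disjoint balls. Then choose $\alpha_1$ so small that $\alpha_1Z(t_1)\leq\eps$ and $e^{K\alpha_1/2}\leq1+\eps$. The solution of \eqref{heat} is admissible and has $|\psi|^2\leq1+\eps$.

Use Lemma \ref{interp}, with $w=2$ and $k=0$, in \eqref{Zev}. Since $\alpha'=-\alpha$,
\[
(\alpha Z)'\leq-\tfrac12\alpha Z-2\alpha^2W+C\alpha\|B\|\sqrt W\leq-\tfrac12\alpha Z+C\|B\|^2 .
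\]
Hence $\int_{t_1}^\infty\alpha Z\,dt\leq C\eps$. On the other hand,
\[
\frac d{dt}\int(1-|\psi|^2)\leq2\alpha Z+\int|b| .
\]
Thus $\int(1-|\psi|^2)\leq C\eps$ at all times. By \eqref{dct} and the upper bound on $|\psi|$, we get $\int\big||\psi_\infty|^2-1\big|\,d\mu_\infty\leq(C+2V_\infty)\eps$. It remains to rename $\eps$.
\end{proof}

\begin{corollary}\label{ae}
For $\mu_\infty$-a.e.\ $x$, we have $\Gamma(x):=\int_0^\infty e^tP(x,t)\,dt<\infty$, and hence
\begin{equation}\label{Btail}
\int_t^\infty|B(x,\cdot)|\leq C\,\Gamma(x)^{1/2}e^{-t/2}.
\end{equation}
\end{corollary}
\begin{proof}
For admissible $\psi$, \eqref{lich} gives $\int_{t_1}^\infty\int e^tP|\psi|^2\,d\mu_\infty\,dt<\infty$. So $\Gamma$ is finite a.e.\ on $\{\psi_\infty\neq0\}$. By Proposition \ref{unit}, the complement of this set can be given arbitrarily small measure. The bound \eqref{Btail} follows from \eqref{speed} and the Cauchy--Schwarz inequality.
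\end{proof}

We also need to control the acceleration of the flow lines.

\begin{lemma}\label{gradN}
If $\psi$ is admissible, then $\int_{t_1}^\infty e^t\int|\psi|^2|\nabla N|_g^2\,d\mu_t\,dt<\infty$.
\end{lemma}
\begin{proof}
Here constants may depend on $\psi$. By \eqref{lich}, $y=\int(N-1)^2|\psi|^2\leq Ce^{-2t}$. Differentiate $y$ using \eqref{Neq} and integrate by parts. Since $|b|+|\sigma|^2+S\leq CP$ and $\int|\nabla\psi|_g^2\leq Ce^{-2t}$, we obtain
\[
y'\leq-\frac1n\int|\psi|^2|\nabla N|_g^2+Ce^{-2t}+Ce^{-t}\|\p_t\psi\| .
\]
Multiply by $e^t$ and integrate in time.
\end{proof}

\section{Transport estimates}

A smooth function on $M$ may have a huge $\gamma_t$-gradient on a small set. To follow geodesics, we will replace $e^{ikf}$, for $k$ of order $e^t$, by a function whose gradient is controlled in $L^1$.

Let $\psi$ be an admissible spinor, $X$ an admissible vector field, and $k\geq1$. Set $\nabla^{(k)}=\nabla-ikX^\flat$, and consider the Hermitian form
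\[
Q_t(\Psi)=\|\Psi\|^2+k^{-2}\int\Big(|\nabla^{(k)}\Psi|^2+\tfrac{R+K}4|\Psi|^2\Big).
\]
Define the resolvent $\mathcal R_t$ by $Q_t(\mathcal R_t\phi,\cdot)=\int\langle\phi,\cdot\rangle$. Then $\Psi=\mathcal R_t\phi$ attains
\begin{equation}\label{Fdef}
\mathcal F(t):=\min_\Psi\Big\{\|\Psi-\phi\|^2+k^{-2}\int\Big(|\nabla^{(k)}\Psi|^2+\tfrac{R+K}4|\Psi|^2\Big)\Big\}=\re\int\langle\phi-\mathcal R_t\phi,\phi\rangle .
\end{equation}

\begin{proposition}[Uniform transport]\label{transport}
There is an integrable function $\omega(t)$, depending on the flow, $\psi$ and $X$ but not on $k$, with the following property. Let $\Theta$ be a smooth time independent endomorphism of the spinor bundle, of operator norm at most one. Let $\phi=\Theta\psi$ and $\Psi=\mathcal R_t\phi$. Then $|\Psi|\leq\sup|\psi|$ and
\[
\int|\psi||\p_t\Psi|+|\mathcal F'(t)|\leq\omega(t).
\]
\end{proposition}
\begin{proof}
Constants may depend on the flow, $\psi$ and $X$, but not on $t$, $k$ or $\Theta$. Fix $t$. We may assume that $\psi(t)\not\equiv0$.

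We first construct a weight. Let $\mathcal L=-\Delta+\frac{R+K}4$ and $w=(1+k^{-2}\mathcal L)^{-1}|\psi|$. Then $w\in C^2$, $0<w\leq\sup|\psi|$, and $w$ satisfies the differential inequality of Lemma \ref{interp}. By the spectral theorem, Kato's inequality and \eqref{lich},
\[
\int w\mathcal Lw\leq\int\Big(|\nabla|\psi||^2+\tfrac{R+K}4|\psi|^2\Big)\leq Z(\psi).
\]
So \eqref{speed} gives
\begin{equation}\label{wB}
\|wB\|\leq Ce^{-t}.
\end{equation}

Next, let $\Psi=\mathcal R_t\phi$ for any smooth $\phi$ with $|\phi|\leq|\psi|$. Kato's inequality gives $(1+k^{-2}\mathcal L)|\Psi|\leq|\phi|$ weakly, and therefore $|\Psi|\leq w$. From $Q_t(\Psi)\leq\|\phi\|^2$ we get $\|\nabla\Psi\|\leq Ck$. The equation
\[
D^2\Psi=k^2(\phi-\Psi)-\tfrac K4\Psi-2ik\nabla_X\Psi-ik(\operatorname{div}X)\Psi-k^2|X|^2\Psi
\]
gives $\|D^2\Psi\|\leq Ck^2$. Hence Lemma \ref{interp} applies to $\Psi$, with $\mathcal W\leq Ck^4$. Write
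\[
Q_t(\Psi)=k^{-2}\|D\Psi\|^2+\int\big(1+\tfrac K{4k^2}+|X|^2\big)|\Psi|^2-2k^{-1}\re\int\langle\nabla_X\Psi,i\Psi\rangle,
\]
and differentiate in $t$ with $\Psi$ held fixed. By \eqref{Ddot} and \eqref{interpeq}, the first term contributes at most $C\|wB\|$. This includes the variation of the measure, as $|b||D\Psi|^2\leq C|B||\nabla\Psi||D\Psi|$. The second contributes at most $C(\|wB\|+\|\p_tX\|)$. By \eqref{commute} and an integration by parts, the third contributes at most
\[
Ck^{-1}\big(\|wB\|+\|\p_tX\|\big)\big(\|\nabla\Psi\|+\|\nabla X\|\big).
\]
Using \eqref{wB} and polarizing, we conclude that
\begin{equation}\label{Qdot}
|\dot Q_t(\mathcal R_t\phi,\mathcal R_t\phi')|\leq C\big(e^{-t}+\|\p_tX\|\big)\qquad\text{if }|\phi|,|\phi'|\leq|\psi| .
\end{equation}

Now let $\phi=\Theta\psi$, and put $\Psi'=\mathcal R_t\phi'$. Differentiating the definition of $\Psi$ gives
\[
\int\langle\p_t\Psi,\phi'\rangle=Q_t(\p_t\Psi,\Psi')=\int\langle\Theta\p_t\psi+b\phi,\Psi'\rangle-\dot Q_t(\Psi,\Psi').
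\]
Taking the supremum over smooth $\phi'$ with $|\phi'|\leq|\psi|$, we get
\[
\int|\psi||\p_t\Psi|\leq C\big(e^{-t}+\|\p_tX\|+\|\p_t\psi\|\big).
\]
The last expression in \eqref{Fdef} shows that $|\mathcal F'|$ obeys the same bound.
\end{proof}

\begin{lemma}\label{approx}
For every $f\in C^\infty(M)$ and $\eps>0$, there is an admissible vector field $X$ with $\int\min\{1,|X-\nabla f|\}\,d\mu_t\leq\eps$ for all large $t$.
\end{lemma}
\begin{proof}
Since $\p_t\nabla f=-B\nabla f$, Corollary \ref{ae} shows that $\nabla f$ converges $\mu_\infty$-a.e. Choose a smooth time independent field $Y$ with $\int\min\{1,|Y-(\nabla f)_\infty|\}\,d\mu_\infty\leq\eps$. Then choose $\psi$ by Proposition \ref{unit}, with $\sup|Y|\int\big||\psi_\infty|^2-1\big|\,d\mu_\infty\leq\eps$.

Apply Proposition \ref{transport} with the zero vector field and, after scaling, with $\phi=Y\cdot\psi$. At any fixed time, $\mathcal F\to0$ as $k\to\infty$, as one sees by testing \eqref{Fdef} with $\phi$. Choosing first a large time $t_0$ and then a large $k$, we therefore have $\mathcal F(t)\leq\eps^2$ for all $t\geq t_0$. In particular $\|\Psi-Y\cdot\psi\|\leq\eps$, and $Z(\Psi)$ is bounded independently of $t$.

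Let $\tilde\psi$ solve \eqref{heat} with $\tilde\psi(t_1)=\Psi(t_1)$ and $\alpha_1=e^{-t_1}$. If $t_1$ is large enough, \eqref{limit} and \eqref{linest} give $\|\tilde\psi_\infty-Y\cdot\psi_\infty\|_{L^2(\mu_\infty)}\leq C\eps$. The vector field
\[
X=\sum_j\re\langle\tilde\psi,e_j\cdot\psi\rangle e_j,
\]
where $(e_j)$ is an orthonormal frame, is admissible. Since $\re\langle Y\cdot\psi,e_j\cdot\psi\rangle=|\psi|^2\langle Y,e_j\rangle$, we get $\int|X_\infty-Y|\,d\mu_\infty\leq C(1+V_\infty)\eps$. Now use \eqref{dct} and rename $\eps$.
\end{proof}

\begin{proposition}[Phase functions]\label{phase}
For every $f\in C^\infty(M)$ and $\eps>0$, there exist an admissible vector field $X$, a time $t_2$ and, for all large $k$, smooth functions $U_k:M\times[t_2,\infty)\to\mathbb C$, such that $\int_{t_2}^\infty\int|\p_tU_k|\,d\mu_t\,dt\leq\eps$ and
\[
\int\Big(\min\{1,|X-\nabla f|\}+|U_k-e^{ikf}|+|k^{-1}\nabla U_k-iU_kX|\Big)d\mu_t\leq\eps\qquad\text{for all }t\geq t_2 .
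\]
\end{proposition}
\begin{proof}
Let $\eps<1$. Take $X$ from Lemma \ref{approx} and $\psi$ from Proposition \ref{unit}, and apply Proposition \ref{transport} with $\Theta=e^{ikf}$. Choose $t_2$ so that $\int_{t_2}^\infty(\omega+\|\p_t\psi\|)\,dt\leq\eps$ and
\[
\int\Big(\min\{1,|X-\nabla f|\}+\big||\psi|^2-1\big|\Big)d\mu_t\leq3\eps\qquad\text{for }t\geq t_2 .
\]
At time $t_2$, test \eqref{Fdef} with $\zeta e^{ikf}\psi$, where $\zeta=(1+|X-\nabla f|^2)^{-1}$. This gives
\[
\limsup_{k\to\infty}\mathcal F(t_2)\leq\int|\psi|^2(1-\zeta)\leq12\eps .
\]
So for large $k$ we have $\mathcal F(t)\leq14\eps$ for all $t\geq t_2$. Set $U_k=\langle\Psi,\psi\rangle$. Then
\begin{align*}
|U_k-e^{ikf}|&\leq2|\Psi-\phi|+\big||\psi|^2-1\big|,\\
|\nabla U_k-ikU_kX|&\leq2|\nabla^{(k)}\Psi|+2|\nabla\psi|,\\
|\p_tU_k|&\leq|\psi||\p_t\Psi|+2|\p_t\psi| .
\end{align*}
For large $k$ the assertions follow with $C\sqrt\eps$ in place of $\eps$, where $C$ depends only on $\sup_t\mu_t(M)$.
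\end{proof}

\section{a universe with lumps}\label{lumps}

We now construct the spacetime of Theorem \ref{hair}. Let
\begin{equation}\label{newton}
\bar g=-(1+2\Phi)d\tau^2+a(\tau)^2(1-2\Phi)|dx|^2,\qquad a=\sinh^{2/3}(3\tau/2),
\end{equation}
on $\mathbb T^3\times(0,\infty)$. For $\Phi=0$ this is the dust universe, with $T=\rho_0\,d\tau^2$ and $\rho_0=3a^{-3}$. Its Hubble rate $h=\dot a/a$ is decreasing, and lies in $[1,2]$ for $\tau\geq1$. In this section a dot means $\p_\tau$, the symbol $\p$ stands for derivatives along the frame $\p_\tau,a^{-1}\p_{x_i}$, and ambient tensors are measured in that frame. Constants are independent of a small parameter $\eps>0$.

\subsection*{The potential}
Fix a smooth $\chi:[0,\infty)\to[0,1]$ with $\chi=1$ on $[0,1]$ and $\chi=0$ on $[2,\infty)$. For each integer $j\geq6$, put $a_j=a(j)$ and choose a maximal $\eps/a_j$-separated set in $\mathbb T^3$. To each of its points $x_0$ we attach a \textit{lump of generation $j$}:
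\begin{gather*}
y=a_j(x-x_0),\qquad\theta_j(\tau)=\eps\big(a_j^{-6}+1-\chi(|\tau-j|)\big),\qquad r_l=(|y|^2+\theta_j^2)^{1/2},\\
\Phi_l=-\eps^{7/2}a_j^{-3}\,\chi(|y|/\eps)\,\chi(|\tau-j|/2)\,r_l^{-1/2}.
\end{gather*}
Here $l=(j,x_0)$. The lump contracts, stays compressed for $|\tau-j|\leq1$, and then dissolves. Let $\cE_l$ equal $\eps^{7/2}a_j^{-3}r_l^{-5/2}$ on the support of $\Phi_l$ and zero elsewhere, and set
\[
\Phi=\sum_l\Phi_l,\qquad\cE=\rho_0+\sum_l\cE_l .
\]
Each point lies in at most $C$ of the supports. On the support of $\Phi_l$ we have $r_l\leq3\eps$ and $r_l^2\cE_l\leq\eps^3$. Since $|\dot\theta_j|+|\ddot\theta_j|\leq C\eps$, differentiation gives
\begin{equation}\label{single}
|\p^q\Phi_l|\leq Cr_l^{2-q}\cE_l\quad(q\leq2),\qquad|\p^q\dot\Phi_l|\leq C\eps r_l^{1-q}\cE_l\quad(q\leq1).
\end{equation}
Summing over $l$, we get $|\Phi|\leq C\eps^3$ and
\begin{equation}\label{errors}
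|\Phi|+|\p\Phi|+|\p\dot\Phi|+|\p\Phi|^2+|\Phi||\p^2\Phi|\leq C\eps\cE .
\end{equation}

\begin{lemma}[Energy conditions]\label{ec}
For small $\eps$, the metric \eqref{newton} satisfies the dominant and the strong energy conditions. Moreover $\bar R\geq c\cE$, and $\rho,S\geq c\cE\,d\tau(\nu)^2$ for every unit timelike $\nu$.
\end{lemma}
\begin{proof}
The tensor $T$ is affine in $\p^2\Phi$ and at most quadratic in $\p\Phi$. Its coefficients are smooth in $\Phi$, uniformly for $\tau\geq1$. At $\Phi=0$, the purely spatial second derivatives enter only through the Newtonian term $2a^{-2}\Delta_x\Phi\,d\tau^2$. So by \eqref{errors},
\[
T=\big(\rho_0+2a^{-2}\Delta_x\Phi\big)d\tau^2+O(\eps\cE).
\]
A direct computation gives $\Delta_y(-r_l^{-1/2})\geq\frac14r_l^{-5/2}$. Where a cutoff in $\Phi_l$ is not locally equal to one, $r_l\geq\eps$ and hence $\cE_l\leq C\eps\rho_0$. It follows that $\rho_0+2a^{-2}\Delta_x\Phi\geq c\cE$. The lemma follows, because $d\tau^2$ lies in the interior of the cone defined by the two energy conditions.
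\end{proof}

The function $\tau$ is a Cauchy time function with bounded gradient, and $M_0=\{\tau=1\}$ has $H=3h(1)$. So (A), (B) and (C) hold, with no shielded region. By Remark \ref{exist}, $M_0$ evolves by a cosmological flow, whose slices are graphs over $\mathbb T^3$. By \eqref{Nbound}, $H\leq6$.

When discussing this example we use the flow time $s=t/3$, and $\nabla,\Delta$ refer to $g_t$. An ambient function $G$ then satisfies
\begin{equation}\label{ambient}
(\p_s-\Delta)G=-\tr_{M_t}\bar\nabla^2G .
\end{equation}

\subsection*{Barrier}
The level sets of $\tau$ need not be mean convex inside the lumps, so we bend them.

\begin{lemma}\label{barrier}
For small $\eps$, $\min_{M_t}\tau\to\infty$.
\end{lemma}
\begin{proof}
Let $\tilde\tau=\tau+\sum_lr_l\Phi_l$. We have $|r_l\Phi_l|+|\p(r_l\Phi_l)|\leq C\eps^3$ and $|\p^2(r_l\Phi_l)|\leq Cr_l\cE_l$. At a minimum of $\tilde\tau$ on $M_t$, the tangent space is therefore horizontal up to $O(\eps^3)$. The horizontal trace of $-\bar\nabla^2\tau$ is $3h+O(|\Phi|+|\dot\Phi|)$, and $\Delta_yr_l^{1/2}\geq\frac34r_l^{-3/2}$. Where the cutoffs act, $r_l\cE_l\leq C\eps$. Thus \eqref{single} and \eqref{ambient} give, at the minimum,
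\[
\p_s\tilde\tau\geq3+c\sum_lr_l\cE_l-C\eps\Big(1+\sum_lr_l\cE_l\Big)\geq2 .\qedhere
\]
\end{proof}

\subsection*{Gradient estimate}
The curvature of $\bar g$ is unbounded. Nevertheless the tilt of the slices stays bounded, because the focusing term dominates all the errors.

\begin{proposition}\label{tilt}
For small $\eps$, the function $v=d\tau(\nu)$ satisfies $v\leq C$ along the whole flow.
\end{proposition}
\begin{proof}
For an ambient vector field $V$, let $\pi=\frac12\mathcal L_V\bar g$ and $u=-\bar g(V,\nu)$. Then
\begin{equation}\label{ueq}
(\p_s-\Delta)u=-u\big(|A|^2+\Ric(\nu,\nu)\big)-\tr_{M_t}\bar\nabla_\nu\pi+2\sum_i(\bar\nabla_{e_i}\pi)(e_i,\nu)+2\langle A,\pi\rangle .
\end{equation}
This standard identity (see \cite{Bartnik,EH}) comes from computing the variation of $H$ under the flow of $V$ both as a motion of the hypersurface and as a change of the ambient metric.

Take $V=a\p_\tau$. Then $u=a(1+2\Phi)v$ and $\pi=\dot a\,\bar g-a\dot\Phi\,(d\tau^2+a^2|dx|^2)$. The first part of $\pi$ contributes $-3\ddot av+2H\dot a\leq Cu$ to \eqref{ueq}. The components of $\nu$ and $e_i$ are $O(v)$, so by \eqref{errors} the second part contributes at most $u(\frac12|A|^2+C\eps\cE v^2)$. By Lemma \ref{ec},
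\[
(\p_s-\Delta)\log u\leq|\nabla\log u|^2-\tfrac12|A|^2-(c-C\eps)\cE v^2+C .
\]
Next, $\bar\nabla^2\log a=\dot h\,d\tau^2-h^2(\bar g+d\tau^2)+O(\eps\cE)$ and $\dot h\leq0$. So \eqref{ambient} gives
\[
(\p_s-\Delta)\log a\geq|\nabla\log a|^2-C\eps\cE v^2 .
\]

Suppose that the maximum of $u/a$ over $M\times[0,t]$ is attained at a positive time. There $\nabla\log u=\nabla\log a$, and the two inequalities give $|A|^2+\cE v^2\leq C$. Since $\bar\nabla V=\dot a\Id+aO(|\Phi|+|\p\Phi|)$ and $|V^\top|\leq u$, we get at that point
\[
|\nabla\tau|\leq|\nabla\log a|=|\nabla\log u|\leq|A|+C(|\Phi|+|\p\Phi|)v\leq C .
\]
As $|\nabla\tau|^2=v^2-(1+2\Phi)^{-1}$, the maximum is at most $C$. On $M_0$ we have $u/a=1$.
\end{proof}

\section{proofs of the main theorems}

\begin{proof}[Proof of Theorem \ref{hair}]
Use the spacetime of Section \ref{lumps}, with $\eps$ small and fixed. By Lemma \ref{barrier} and $H>0$, the flow foliates the future of $M_0$.

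Let $\mathcal B\subset M_t$ be the unit ball around $z$, and let $j$ be an integer nearest to $\tau(z)$. By Lemma \ref{barrier}, $j\to\infty$ as $t\to\infty$, uniformly in $z$. Lift to $M_t$ the segment from the projection of $z$ to the nearest center of generation $j$. The lift is spacelike, so its length and its variation in $\tau$ are at most $C\eps$. Its endpoint $z'$ has $y=0$ and $|\tau-j|\leq\frac34$. Put $\theta=\eps a_j^{-6}$. On the set
\[
\mathcal C=\{|y|\leq\theta,\ |\tau-\tau(z')|\leq\theta\}
\]
we have $\cE\geq c\eps^3\theta^{-2}$. Together with Lemma \ref{ec}, this proves (iii).

By Proposition \ref{tilt}, the ball of radius $c\theta$ around $z'$ in $M_t$ lies in $\mathcal C$. By \eqref{gauss} and Lemma \ref{ec}, $R_g\geq c\eps^3\theta^{-2}$ on this ball when $j$ is large. Suppose that there were coordinates as in (i). Rescaling, we would get a smooth metric on the Euclidean unit ball, within a factor $1+\eta$ of the flat one, with scalar curvature at least $c\eps^3$. But a lower bound on scalar curvature passes to a locally uniform limit of smooth metrics, if the limit is smooth \cite{Gromov,Bamler}. So this is impossible when $\eta$ is small in terms of $\eps$, which proves (i).

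For (ii), let $0\leq\zeta\leq1$ be supported in $\mathcal C$, with $\zeta(z')=1$ and $|\bar\nabla^2\zeta|\leq C\theta^{-2}$. Suppose that $N+\eta\zeta-\kappa e^{-2t}$ reaches the value $1+\eta/2$ along the flow, and consider the first time and a point at which it does. By \eqref{Nbound} this point lies in $\mathcal C$, and $N\geq\frac12$ there. Using \eqref{Neq}, \eqref{ambient} and Lemma \ref{ec}, we get
\[
-6\kappa\leq(\p_s-\Delta)(N+\eta\zeta)\leq C-c\eps^3\theta^{-2}+C\eta\theta^{-2}.
\]
This is false if $\eta$ is a small multiple of $\eps^3$ and $j$ is large. Hence $N(z')\leq1+\kappa e^{-2t}-\eta/2$, and (ii) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{onset}]
Assume (a). Restart the flow at the given slice, so that $\gamma_0=g_0$ and $\kappa\leq2\delta$. Solve \eqref{heat}, with $t_1=0$ and $\alpha_1=1$, starting from a corresponding eigenspinor with $\|\psi\|=1$. Then $Z(0)\leq\delta^2+K\leq C\delta$, so $Z\leq C\delta$ at all times by \eqref{linest}. By \eqref{speed} and \eqref{lich},
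\[
\frac d{dt}\|\psi\|^2\geq-2e^{-t}Z-\int|b||\psi|^2\geq-C\delta e^{-t}.
\]
If $\delta(n)$ is small, then $\|\psi\|^2\geq\frac12$ at all times. Since $\psi$ is uniformly bounded by \eqref{maxp}, $\mu_t(M)$ is bounded away from zero. This is (b).

Assume (b). Proposition \ref{unit} provides a spinor for which $Z(\psi)/\|\psi\|^2$ stays bounded as $t\to\infty$. So the Dirac operator of $g_t$ has an eigenvalue of size $O(e^{-t})$. With \eqref{Nbound}, this gives (a).

We next show that $\mu_\infty$-a.e.\ point is asymptotically de Sitter. By Corollary \ref{ae}, the sets $G_i=\{\Gamma\leq i\}$ exhaust $M$ up to a $\mu_\infty$-null set. By \eqref{Btail}, $\gamma_t$ converges uniformly on $G_i$ to a positive definite limit, which is therefore continuous on $G_i$. Also $|1-N|\leq P$, so flow lines through $G_i$ have infinite length. Since $\mu_\infty\leq C\mu_0$, it suffices to consider a point $x\in G_i$ of Lebesgue density one. In the coordinates of \eqref{blowup},
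\[
(F^\lambda)^*\bar g=-N^2dt^2+e^{2t}\gamma_{jk}\,dy^jdy^k,
\]
with coefficients evaluated at $(e^{-\lambda}y,\lambda+t)$. Fix $L$. The set of $|y|\leq L$ with $e^{-\lambda}y\notin G_i$ has measure tending to zero. For the remaining $y$, we have $\gamma_{jk}\to\delta_{jk}$ uniformly in $|t|\leq L$, and $\int_{-L}^LP\,dt\leq ie^{L-\lambda}$. This gives the convergence of $\bar g$ and $T$ in measure. The volume densities are locally uniformly bounded, so they converge in $L^1_{\mathrm{loc}}$.

Thus (b) implies (c), and \eqref{dct} gives the statement about the proportion of volume. Conversely, the density of $\mu_\infty$ is positive at every asymptotically de Sitter point, so (c) implies (b).

Finally, $\rho+|A-\Id|^2+|R_g|\leq CP$. The last assertion therefore follows from \eqref{lich} on the sets $\{|\psi|>\frac12\}$, with $\psi$ as in Proposition \ref{unit}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{patch}]
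If a closed spin $n$-manifold has a $\Lambda$-Lipschitz map of nonzero degree to the unit $n$-sphere, then it has a Dirac eigenvalue of modulus at most $n\Lambda/2$. This is the main theorem of \cite{Bar}, which refines arguments of \cite{GL,VW}.

Given the cube, take the distances to one face of each opposite pair, divided by $\ell$ and truncated at one. They define a face preserving map to $[0,1]^n$. Collapse the boundary to a point and extend by a constant. This gives a $C/\ell$-Lipschitz map to the sphere, of degree $\pm1$. So (a) holds if $\ell$ is large.

A closed orientable three-manifold with no metric of positive scalar curvature is compactly enlargeable \cite[Theorem 3]{KN}. That is, for any metric and any $\Lambda>0$, some finite cover has a $\Lambda$-Lipschitz map of nonzero degree to $S^3$. Apply this to a slice on which $H\leq3+\delta$. The flow lifts to a cosmological flow of the cover, which satisfies (a). Lifting multiplies $V_\infty$ by the degree of the cover, so $V_\infty>0$.
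\end{proof}

\begin{proof}[Proof of Theorem \ref{geod}]
We first control the size of the momentum, then its direction, and finally the position. Constants may depend on the flow, on $m$, and on $L$ when it is finite.

Geodesics of mass $m$, parametrized by $t$, are the trajectories of the Hamiltonian $NE$ on $T^*M$, where $E=(m^2+|p|_g^2)^{1/2}$. Since $M$ is compact, they exist for all $t\geq\lambda$. Let $q=e^{2t-\lambda}p$, so that $|q|=e^{t-\lambda}|p|_g$. Denote by $D_t=\p_t+\nabla_{\dot c}$ the metric derivative along the curve. Hamilton's equations read
\begin{equation}\label{hamilton}
\dot c=\frac{N}{E}e^{\lambda-2t}q,\qquad D_tq=-Bq-e^{-\lambda}E\,\nabla N .
\end{equation}
In particular,
\begin{equation}\label{hambounds}
|\dot c|\leq2e^{-t},\qquad|D_tq|\leq|B||q|+\big(m^2e^{2(t-\lambda)}+|q|^2\big)^{1/2}|\nabla N|_g .
\end{equation}
The Hamiltonian flow preserves the Liouville measure. So for every function $G\geq0$ on $M$ and every $t\geq\lambda$,
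\begin{equation}\label{liouville}
\mathbb E_\lambda\big[G(c(t))\,1_{\{|q(t)|\leq2\}}\big]\leq\frac{2^n}{\mu_\lambda(M)}\int G\,d\mu_t\leq C\int G\,d\mu_t .
\end{equation}
The second inequality uses $V_\infty>0$.

\bigskip

For the first step we allow $L=\infty$ if $m=0$. Given $\eps$, take $\psi$ from Proposition \ref{unit}, and let
\[
G=|\p_t\psi|+e^{-t}|\nabla\psi|+|\psi|\big(|B|+|\nabla N|_g\big).
\]
By \eqref{lich} and Lemma \ref{gradN}, $G$ is integrable with respect to $d\mu_t\,dt$. Let $t_*$ be the first time at which $|q|=2$ or $|\psi(c)|\leq\frac12$, or $\lambda+L$ if that is smaller. By \eqref{liouville}, $\mathbb E_\lambda\int_\lambda^{t_*}G\,dt\to0$. Before time $t_*$, \eqref{hambounds} gives
\[
\big|\tfrac d{dt}|\psi(c)|\big|+|D_tq|+|N-1|\leq CG .
\]
Initially $|q|\leq1$, and $|\psi(c)|\geq\frac34$ outside an event of probability $C\eps+o(1)$. Thus $t_*=\lambda+L$ with probability at least $1-C\eps-o(1)$. Since $\eps$ is arbitrary,
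\begin{equation}\label{step1}
\int_\lambda^{\lambda+L}\big(|D_tq|+|N-1|\big)dt\to0\quad\text{in probability.}
\end{equation}
This proves the claim about \eqref{redshift}. If $m=0$, $L=\infty$ and the integral in \eqref{step1} is at most one, then $E\leq2$ and the affine length $\int N/E\,dt$ is infinite.

\bigskip

From now on $L<\infty$. By \eqref{step1}, we may restrict to the event that $|q|\leq2$ on $[\lambda,\lambda+L]$. Given $\eps$, take $X$ and $U_k$ from Proposition \ref{phase}. Along the geodesic,
\[
\big|\tfrac d{dt}\langle X,q\rangle\big|\leq2|\p_tX|+4e^{-t}|\nabla X|+|X||D_tq| .
\]
By \eqref{liouville} and \eqref{step1}, the oscillation of $\langle X,q\rangle$ on $[\lambda,\lambda+L]$ tends to zero in probability. At both endpoints, \eqref{liouville} bounds the expectation of $\min\{1,|X-\nabla f|\}$ by $C\eps$. As $\eps$ is arbitrary, $df(q(\lambda+L))-df(q(\lambda))\to0$ in probability. This is \eqref{direction}.

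\bigskip

Finally, fix $\xi>0$. Let $k=\xi e^\lambda$ and $\beta(t)=k\int_\lambda^t\langle X,\dot c\rangle$. Along the geodesic,
\[
\Big|\frac d{dt}\big(U_ke^{-i\beta}\big)\Big|\leq|\p_tU_k|+2\xi\,|k^{-1}\nabla U_k-iU_kX| .
\]
By \eqref{liouville} and Proposition \ref{phase},
\begin{equation}\label{phases}
\limsup_{\lambda\to\infty}\mathbb E_\lambda\big|e^{ikf(c(\lambda+L))-i\beta(\lambda+L)}-e^{ikf(c(\lambda))}\big|\leq C(1+\xi)\eps .
\end{equation}
On the other hand, \eqref{hamilton} gives
\[
\beta(\lambda+L)=\xi\int_0^L\frac{Ne^{-2s}\langle X,q\rangle}{(m^2+e^{-2s}|q|^2)^{1/2}}\,ds .
\]
By the first two steps, this differs from $\xi I\langle X,q\rangle(\lambda)$ by a quantity tending to zero in probability. When $m=0$, we use here that $\mathbb P_\lambda(|q(\lambda)|\leq r)=r^n$ for $r\leq1$. Moreover $I|q(\lambda)|\leq1$, so replacing $X$ by $\nabla f$ at time $\lambda$ adds at most $C(1+\xi)\eps$ to \eqref{phases}.

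Let $\Xi_\lambda$ be the quantity \eqref{position}. Letting $\eps\to0$, we have shown that $\mathbb E_\lambda e^{i\xi\Xi_\lambda}\to1$ for every $\xi>0$, and by conjugation for every real $\xi$. By L\'evy's continuity theorem, $\Xi_\lambda\to0$ in probability.
\end{proof}

\begin{thebibliography}{CHSV20}

\bibitem[AR16]{AR}
H.~Andr\'easson and H.~Ringstr\"om.
Proof of the cosmic no-hair conjecture in the $\mathbb T^3$-Gowdy symmetric Einstein--Vlasov setting.
{\em J. Eur. Math. Soc.}, 18:1565--1650, 2016.

\bibitem[Bam16]{Bamler}
R.~Bamler.
A Ricci flow proof of a result by Gromov on lower bounds for scalar curvature.
{\em Math. Res. Lett.}, 23:325--337, 2016.

\bibitem[B\"ar24]{Bar}
C.~B\"ar.
Dirac eigenvalues and the hyperspherical radius.
arXiv:2407.21704.

\bibitem[BGM05]{BGM}
C.~B\"ar, P.~Gauduchon, and A.~Moroianu.
Generalized cylinders in semi-Riemannian and spin geometry.
{\em Math. Z.}, 249:545--580, 2005.

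\bibitem[Bar84]{Bartnik}
R.~Bartnik.
Existence of maximal surfaces in asymptotically flat spacetimes.
{\em Comm. Math. Phys.}, 94:155--175, 1984.

\bibitem[BG92]{BG}
J.-P. Bourguignon and P.~Gauduchon.
Spineurs, op\'erateurs de Dirac et variations de m\'etriques.
{\em Comm. Math. Phys.}, 144:581--599, 1992.

\bibitem[BF02]{BF}
H.~Bray and F.~Finster.
Curvature estimates and the positive mass theorem.
{\em Comm. Anal. Geom.}, 10:291--306, 2002.

\bibitem[CHSV20]{CHSV}
P.~Creminelli, O.~Hershkovits, L.~Senatore, and A.~Vasy.
A de Sitter no-hair theorem for 3+1d cosmologies with isometry group forming 2-dimensional orbits.
arXiv:2004.10754.

\bibitem[CSV20]{CSV}
P.~Creminelli, L.~Senatore, and A.~Vasy.
Asymptotic behavior of cosmologies with $\Lambda>0$ in $2+1$ dimensions.
{\em Comm. Math. Phys.}, 376:1155--1170, 2020.

\bibitem[CDL08]{CDL}
G.~Crippa and C.~De~Lellis.
Estimates and regularity results for the DiPerna--Lions flow.
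{\em J. Reine Angew. Math.}, 616:15--46, 2008.

\bibitem[EKLS16]{EKLS}
W.~East, M.~Kleban, A.~Linde, and L.~Senatore.
Beginning inflation in an inhomogeneous universe.
{\em J. Cosmol. Astropart. Phys.}, 2016. arXiv:1511.05143.

\bibitem[EH91]{EH}
K.~Ecker and G.~Huisken.
Parabolic methods for the construction of spacelike slices of prescribed mean curvature in cosmological spacetimes.
{\em Comm. Math. Phys.}, 135:595--613, 1991.

\bibitem[Fri86]{Friedrich}
H.~Friedrich.
On the existence of $n$-geodesically complete or future complete solutions of Einstein's field equations with smooth asymptotic structure.
{\em Comm. Math. Phys.}, 107:587--609, 1986.

\bibitem[GP90]{GP}
D.~Goldwirth and T.~Piran.
Inhomogeneity and the onset of inflation.
{\em Phys. Rev. Lett.}, 64:2852--2855, 1990.

\bibitem[Gro14]{Gromov}
M.~Gromov.
Dirac and Plateau billiards in domains with corners.
{\em Cent. Eur. J. Math.}, 12:1109--1156, 2014.

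\bibitem[GL80]{GL}
M.~Gromov and H.~B. Lawson.
Spin and scalar curvature in the presence of a fundamental group. I.
{\em Ann. of Math.}, 111:209--230, 1980.

\bibitem[HS23]{HS}
O.~Hershkovits and L.~Senatore.
Mean curvature flow in de Sitter space.
arXiv:2307.11504.

\bibitem[IW06]{IW}
A.~Ishibashi and R.~Wald.
Can the acceleration of our universe be explained by the effects of inhomogeneities?
{\em Class. Quantum Grav.}, 23:235--250, 2006.

\bibitem[KS16]{KS}
M.~Kleban and L.~Senatore.
Inhomogeneous anisotropic cosmology.
{\em J. Cosmol. Astropart. Phys.}, 2016(10):022, 2016.

\bibitem[KN13]{KN}
D.~Kotschick and C.~Neofytidis.
On three-manifolds dominated by circle bundles.
{\em Math. Z.}, 274:21--32, 2013.

\bibitem[Rin08]{Ringstrom}
H.~Ringstr\"om.
Future stability of the Einstein-non-linear scalar field system.
{\em Invent. Math.}, 173:123--208, 2008.

\bibitem[VW84]{VW}
C.~Vafa and E.~Witten.
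Eigenvalue inequalities for fermions in gauge theories.
{\em Comm. Math. Phys.}, 95:257--276, 1984.

\bibitem[Wal83]{Wald}
R.~Wald.
Asymptotic behavior of homogeneous cosmological models in the presence of a positive cosmological constant.
{\em Phys. Rev. D}, 28:2118--2120, 1983.

\end{thebibliography}

\end{document}
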